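\documentclass[12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}

\title{\bf A short proof of the control variate central limit theorem for deterministic sweep Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Berg, Zhu and Clayton (2019), which provides a central limit theorem, the asymptotic variance and the optimal weights for control variate averages along a Markov chain that cycles through $K$ kernels. Asymptotic normality is obtained from one telescoping inequality for characteristic functions over blocks of fixed length. No martingale central limit theorem, law of large numbers, Lindeberg condition or coupling is used. The assumptions are unchanged, the initial law is arbitrary, and the covariance matrices may be singular.
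\end{abstract}

\section{Introduction}\label{sec:intro}

Markov chain Monte Carlo (MCMC) estimates an integral $\pi(g)=\int\pi(dx)g(x)$ by averaging $g$ along a chain $X_0,X_1,\dots$ that preserves $\pi$. The accuracy of the estimate is usually described by a limit
\[
M^{-1/2}\sum_{t=0}^{M-1}\{g(X_t)-\pi(g)\}\overset{d}{\to}N(0,\Sigma).
\]
Control variates modify the summands so as to make $\Sigma$ smaller; see \citet{south} for a survey. To choose them well, one needs a limit theorem for the modified sum and a formula for its variance.

\citet{dk} developed such a method for reversible chains. For deterministic sweeps, which apply $K$ kernels in rotation, \citet{greenwood} found the variance of the unmodified average in the Gibbs case, and \citet{andrieu} treated more general kernels through a time-homogeneous embedding. \citet{liqin} proved a central limit theorem and a strong invariance principle for such averages. \citet[Theorem 1]{bzc} established the limit theorem for deterministic sweeps with control variates and identified the best weights.

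In this work, we reprove that theorem by a simpler argument. The original proof, like the shortest alternative known to us, approximates the sum by a martingale and then invokes a martingale central limit theorem together with a pathwise ergodic theorem. We keep the approximation and dispense with both theorems. The martingale is cut into blocks of fixed length $m$. Up to a small error in $L^1(\pi)$, each block multiplies the characteristic function by a Gaussian factor. These errors add up to a quantity that vanishes as $m$ grows. The only result imported from the stability theory of Markov chains is the geometric convergence bound under a drift condition, which the original proof also uses.

The ingredients have a long history. The martingale approximation is due to \citet{gordin} and \citet{gl}, and its periodic form used here is that of \citet{bzc}. Blocking goes back to \citet{bernstein}, and the expansion of conditional characteristic functions of a Markov chain to \citet{nagaev}. The closest antecedent of our block argument is \citet{dm}, who used Lindeberg's method to derive normality from $L^1$ conditions on the conditional moments of partial sums. Removing the initial law by a total variation bound is standard, as is viewing optimal control variates as a least squares fit. Our contribution is the reduction of the whole proof to the few estimates below.

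Section~\ref{sec:basics} fixes notation, and Section~\ref{sec:results} gives the assumptions and results. Section~\ref{sec:comp} compares the argument with other proofs, and Section~\ref{sec:concl} concludes. Complete proofs are in Appendices~\ref{app:A} and~\ref{app:B}.

\section{MCMC basics and notation}\label{sec:basics}

\subsection{$K$-component samplers}

Let $\pi$ be a probability measure and $\Pi_1,\dots,\Pi_K$ probability kernels on a complete separable metric space $X$ with its Borel $\sigma$-algebra. Every family indexed by $k=1,\dots,K$ is extended periodically, so that $\Pi_{k+K}=\Pi_k$. For $t\ge1$, the sampler draws $X_t$ from $\Pi_t(X_{t-1},\cdot)$. Put
\[
P_k^t=\Pi_k\Pi_{k+1}\cdots\Pi_{k+t-1},\qquad P_k^0=I,\qquad P=P_1^K .
\]
Thus $P$ performs one sweep, and its $n$th power is $P^n=P_1^{nK}$.

We write $E_\nu$ for expectation when $X_0\sim\nu$, and $E_x$ when $X_0=x$. The Markov property takes the following form, which we call the \emph{restart property}: given $X_0,\dots,X_{jK}$, the path $(X_{jK+t})_{t\ge0}$ is a copy of the sampler started from $X_{jK}$.

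The Euclidean norm is $|\cdot|$, and the norm of $L^r(\pi)$ is $\|\cdot\|_r$. By Jensen's inequality, a kernel that preserves $\pi$ is a contraction on $L^1(\pi)$ and $L^2(\pi)$. For a finite signed measure $\mu$, let $\|\mu\|_{\TV}=\sup_{|h|\le1}|\mu(h)|$; the supremum is the same over real and over complex $h$. For symmetric matrices, $A\ge B$ means that $A-B$ is positive semidefinite. The Moore--Penrose inverse of $A$ is $A^\dagger$.

\subsection{Control variates}

Fix a measurable integrand $g:X\to\R^d$, a measurable basis function $f:X\to\R^p$, and $p\times d$ weight matrices $C_1,\dots,C_K$. The control variate estimator is $S_M/M$, where
\begin{equation}\label{eq:S}
S_M=\sum_{t=1}^{M}h_t(X_{t-1}),\qquad h_k=g-C_k^Tf+C_{k+1}^T\Pi_kf .
\end{equation}
Under the assumptions below, the integral $\Pi_kf(x)$ converges for $\pi$-almost every $x$. On the remaining null set it may be given any finite measurable values, so that $S_M$ is defined from every starting point.

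\section{Assumptions and variance reduction results}\label{sec:results}

\subsection{Assumptions}

The conditions are those of \citet{bzc}, with the drift functions renamed $W_k$. Irreducibility, aperiodicity and small sets are understood as in \citet{mt}. For each $k$:
\begin{enumerate}[label=(A.\arabic*)]
\item $\pi\Pi_k=\pi$.
\item $P_k^K$ is $\psi$-irreducible, for a probability measure $\psi$.
\item $P_k^KW_k\le\gamma_kW_k+b_kI_{A_k}$ for a function $W_k:X\to[1,\infty)$, constants $\gamma_k<1$ and $b_k<\infty$, and a set $A_k$ that is small for $P_k^K$.
\item $P_k^K$ is aperiodic.
\end{enumerate}
The functions satisfy, for each $k$:
\begin{enumerate}[label=(B.\arabic*)]
\item $\pi(W_k^2)<\infty$.
\item $|g|\le W_k$ everywhere.
\item $\pi(g)=0$.
\item $f$ is finite everywhere and $\pi(|f|^2)<\infty$.
\end{enumerate}

Conditions (A.2)--(A.4) enter only through the following textbook bound \citep[Theorem 15.0.1]{mt}.

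\begin{thmA}
Let $Q$ be a $\psi$-irreducible aperiodic kernel with invariant probability $\pi$. Suppose that $QW\le\gamma W+bI_A$, where $W:X\to[1,\infty)$, $\gamma<1$, $b<\infty$ and $A$ is small. Then there are $R<\infty$ and $\rho\in(0,1)$ such that
\[
|Q^nh(x)-\pi(h)|\le R\rho^nW(x)
\]
for all $x\in X$, all $n\ge0$ and all measurable real $h$ with $|h|\le W$.
\end{thmA}

\subsection{Results}

We first record two consequences of this bound. The second is essentially Proposition 1 of \citet{bzc}, which we reprove in a few lines.

\begin{prop}\label{prop:P}
Assume (A.1)--(A.4) and (B.1)--(B.3).
\begin{enumerate}[label=(\roman*)]
\item $\|\nu P^n-\pi\|_{\TV}\to0$ for every probability measure $\nu$.
\item $\sum_{t\ge0}\|P_k^tg\|_2<\infty$ for every $k$. Hence $\hat g_k=\sum_{t\ge0}P_k^tg$ converges in $L^2(\pi)$ and almost everywhere, and
\begin{equation}\label{eq:pois}
\hat g_k-\Pi_k\hat g_{k+1}=g\qquad\text{a.e. }\pi .
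\end{equation}
\end{enumerate}
\end{prop}

Define
\begin{align*}
U_k&=\pi\{ff^T-(\Pi_kf)(\Pi_kf)^T\},\\
V_k&=\pi\{f\hat g_{k+1}^T-(\Pi_kf)(\Pi_k\hat g_{k+1})^T\},\\
\Sigma_0&=\pi(gg^T)+K^{-1}\sum_{k=1}^K\sum_{t=1}^\infty\pi\{g(P_k^tg)^T+(P_k^tg)g^T\}.
\end{align*}
The last series converges absolutely, by (ii) and the Cauchy--Schwarz inequality.

\begin{thm}[\citealp{bzc}]\label{thm:main}
Assume (A.1)--(A.4) and (B.1)--(B.4). For every initial law $\nu$, the vector $M^{-1/2}S_M$ converges in distribution to the law with characteristic function $a\mapsto\exp(-a^T\Sigma_Ca/2)$, where
\begin{equation}\label{eq:Sigma}
\Sigma_C=\Sigma_0+K^{-1}\sum_{k=1}^K\left(C_{k+1}^TU_kC_{k+1}-C_{k+1}^TV_k-V_k^TC_{k+1}\right).
\end{equation}
The weights $\tilde C_{k+1}=U_k^\dagger V_k$ satisfy $\Sigma_{\tilde C}\le\Sigma_C$ for every choice of $C_1,\dots,C_K$.
\end{thm}

Proposition~\ref{prop:P} and Theorem~\ref{thm:main} are proved in Appendix~\ref{app:B}, using a single lemma from Appendix~\ref{app:A}.

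Our index $k+1$ is written $\sigma(k)$ in \citet{bzc}. We have corrected two misprints in the statement there, in agreement with the rest of that paper: $P_kg$ in the variance should be $P_k^tg$, and $\Pi_{\sigma(t)}$ in the sum should be $\Pi_{\sigma^t(1)}$.

\section{Theoretical comparisons}\label{sec:comp}

\subsection{Comparison to \citet{bzc}}

The two proofs share Theorem A and the martingale approximation. The original then applies the central limit theorem for martingale arrays of \citet{hh}. It checks the conditional Lindeberg condition, the convergence of the conditional variances and the negligibility of the boundary terms by three uses of the strong law on each of $K$ Harris recurrent subchains. General initial laws are reached by a sketched coupling, and the optimal weights by a separate lemma that diagonalizes $U_k$.

Here the array theorem and the checking of its hypotheses are replaced by the self-contained Lemma~\ref{lem:block}. The boundary terms need only a first moment bound. The coupling is replaced by inequality~\eqref{eq:start}, and the optimal weights follow from the normal equations. Harris recurrence is never invoked.

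\subsection{Comparison to time-homogeneous approaches}

The shortest alternative we know groups the martingale differences by sweeps, shows that the resulting stationary sequence is ergodic, and quotes the theorem of \citet{billingsley} and \citet{ibragimov}. This is the usual route for homogeneous chains; see \citet[Section 2.1]{brz} for a recent account. It also yields the conclusion of Lemma~\ref{lem:block}, and as a citation it takes fewer lines. However, it delegates normality to the martingale central limit theorem, which in turn rests on Birkhoff's ergodic theorem. The initial law, the variance formula and the optimization must still be dealt with. Lemma~\ref{lem:block} removes both theorems and the ergodicity check, using only Taylor's formula and dominated convergence.

\citet[Theorem 2]{liqin} instead apply a central limit theorem for mixing chains to the chain of whole sweeps. Their statement requires a fixed integrand, more than two moments and a positive definite limiting covariance, so it does not cover Theorem~\ref{thm:main}.

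\subsection{Discussion}

Two features make the direct argument short. First, the block length stays fixed while $M\to\infty$, and under stationarity all blocks have the same law. Only one random variable has to be expanded, so no Lindeberg condition arises. Second, the past enters the characteristic function through a factor of modulus one, which can be discarded. We therefore need only the variance of a block given its starting point, and never an average along a sample path.

\section{Conclusions and discussion}\label{sec:concl}

The proof of Theorem~\ref{thm:main} uses only (A.1), (B.4) and the conclusions of Proposition~\ref{prop:P}. The theorem therefore holds for any finite-valued $g$ and any $\pi$-preserving kernels for which (i) and (ii) can be verified, with or without a geometric rate. The argument as given provides neither a rate of convergence nor a functional limit theorem, and neither is part of the original statement.

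\newpage
\begin{center}{\Large\bf SUPPLEMENTARY MATERIAL}\end{center}
\appendix

\section{Proof of the Lemma}\label{app:A}

For a scalar or vector function $w\in L^2(\pi)$, put
\[
\Delta_tw=w(X_t)-\Pi_tw(X_{t-1}),
\]
using finite measurable versions of $w$ and $\Pi_tw$. Under (A.1) and $X_0\sim\pi$, every $X_t$ has law $\pi$. Hence $\Delta_tw$ is square integrable and has mean zero given $X_0,\dots,X_{t-1}$.

\begin{lem}\label{lem:block}
Assume (A.1) and conclusion (i) of Proposition~\ref{prop:P}. Let $w_1,\dots,w_K\in L^2(\pi)$ be real valued, and set
\[
Y_t=\Delta_tw_t,\qquad N_M=\sum_{t=1}^MY_t,\qquad s^2=K^{-1}\sum_{k=1}^KE_\pi Y_k^2 .
\]
Then $E_\pi\exp(iM^{-1/2}N_M)\to e^{-s^2/2}$ as $M\to\infty$.
\end{lem}

\begin{proof}
Fix a block length $m=\ell K$, with $\ell$ a positive integer. For $\theta>0$, put
\[
\chi_\theta(x)=E_xe^{i\theta N_m},\qquad \lambda_\theta=e^{-\theta^2ms^2/2},\qquad v_m(x)=m^{-1}E_xN_m^2 .
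\]

\emph{One block.} As $\theta\to0$, the variable $\theta^{-2}(e^{i\theta N_m}-1-i\theta N_m)$ tends to $-N_m^2/2$, and its modulus is at most $N_m^2/2$. The convergence therefore holds in mean under $E_\pi$. Conditioning on $X_0$ and using $E_\pi(N_m\mid X_0)=0$ gives $\theta^{-2}(\chi_\theta-1)\to-mv_m/2$ in $L^1(\pi)$. Since also $\theta^{-2}(\lambda_\theta-1)\to-ms^2/2$,
\begin{equation}\label{eq:one}
\theta^{-2}\|\chi_\theta-\lambda_\theta\|_1\to\frac m2\,\|v_m-s^2\|_1 .
\end{equation}

\emph{Many blocks.} Let $\varphi_j=E_\pi e^{i\theta N_{jm}}$. Restarting at time $jm$, where $X_{jm}\sim\pi$, we get
\[
|\varphi_{j+1}-\lambda_\theta\varphi_j|
=\left|E_\pi\!\left[e^{i\theta N_{jm}}\{\chi_\theta(X_{jm})-\lambda_\theta\}\right]\right|
\le\|\chi_\theta-\lambda_\theta\|_1 .
\]
As $\varphi_0=1$ and $0<\lambda_\theta\le1$, induction gives
\begin{equation}\label{eq:tel}
|\varphi_n-\lambda_\theta^n|\le n\|\chi_\theta-\lambda_\theta\|_1 .
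\end{equation}
Take $\theta=M^{-1/2}$ and $n=\lfloor M/m\rfloor$, and let $M\to\infty$. Then $n\theta^2\to1/m$ and $\lambda_\theta^n\to e^{-s^2/2}$. The incomplete last block is negligible, because $|E_\pi e^{i\theta N_M}-\varphi_n|\le\theta\sum_{t=1}^mE_\pi|Y_t|\to0$. By \eqref{eq:one} and \eqref{eq:tel},
\begin{equation}\label{eq:key}
\limsup_{M\to\infty}\left|E_\pi\exp(iM^{-1/2}N_M)-e^{-s^2/2}\right|\le\tfrac12\|v_m-s^2\|_1 .
\end{equation}

\emph{Long blocks.} Let $q(x)=K^{-1}\sum_{k=1}^KE_xY_k^2$, so that $\pi(q)=s^2$. The $Y_t$ are orthogonal given $X_0$, so the restart property gives $v_m=\ell^{-1}\sum_{j=0}^{\ell-1}P^jq$ a.e.\ $\pi$. With $q_c=\min(q,c)$ for $c>0$,
\[
\|P^jq-s^2\|_1\le\|P^jq_c-\pi(q_c)\|_1+2\|q-q_c\|_1 .
\]
The first term on the right vanishes as $j\to\infty$, by (i) with $\nu=\delta_x$ and bounded convergence. The second vanishes as $c\to\infty$. Thus $P^jq\to s^2$ in $L^1(\pi)$, and so does the average $v_m$ as $\ell\to\infty$. The left side of \eqref{eq:key} does not depend on $\ell$, so it is zero.
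\end{proof}

\section{Proofs of the Theorem and Proposition}\label{app:B}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
\emph{Stationary start.} Let $X_0\sim\pi$, and put $u_k=\hat g_k-C_k^Tf\in L^2(\pi)$ and $D_t=\Delta_tu_{t+1}$. By \eqref{eq:S} and \eqref{eq:pois}, $h_k=u_k-\Pi_ku_{k+1}$ a.e.\ $\pi$. Hence, almost surely,
\[
S_M=\sum_{t=1}^MD_t+u_1(X_0)-u_{M+1}(X_M).
\]
The last two terms together have expected norm at most $2\max_k\|u_k\|_1$, so they vanish in mean after division by $M^{1/2}$. For $a\in\R^d$, Lemma~\ref{lem:block} with $w_k=a^Tu_{k+1}$ now gives
\begin{equation}\label{eq:stat}
E_\pi\exp(iM^{-1/2}a^TS_M)\to\exp(-a^T\Gamma a/2),\qquad \Gamma=K^{-1}\sum_{k=1}^KE_\pi D_kD_k^T .
\end{equation}

\emph{Arbitrary start.} Fix $j$, and let $M>jK$ and $\xi=M^{-1/2}a$. By the restart property, the conditional expectation of $\exp\{i\xi^T(S_M-S_{jK})\}$ given $X_{jK}$ is a function of $X_{jK}$ that is bounded by one and does not depend on the initial law. The law of $X_{jK}$ is $\nu P^j$ under $E_\nu$ and $\pi$ under $E_\pi$. Deleting the first $jK$ terms from both sums therefore gives
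\begin{equation}\label{eq:start}
\begin{split}
|E_\nu e^{i\xi^TS_M}-E_\pi e^{i\xi^TS_M}|\le{}&\|\nu P^j-\pi\|_{\TV}\\
&+E_\nu|e^{i\xi^TS_{jK}}-1|+E_\pi|e^{i\xi^TS_{jK}}-1| .
\end{split}
\end{equation}
Since $S_{jK}$ is finite, the last two terms vanish as $M\to\infty$ by bounded convergence. The first vanishes as $j\to\infty$ by Proposition~\ref{prop:P}(i). So \eqref{eq:stat} holds with $E_\nu$ in place of $E_\pi$ on the left, and L\'evy's continuity theorem gives convergence in distribution.

\emph{The variance.} For $v,w\in L^2(\pi)$, conditioning on $X_{k-1}$ gives
\begin{equation}\label{eq:cov}
E_\pi\{(\Delta_kv)(\Delta_kw)^T\}=\pi\{vw^T-(\Pi_kv)(\Pi_kw)^T\}.
\end{equation}
Write $D_k=G_k-C_{k+1}^TF_k$, with $G_k=\Delta_k\hat g_{k+1}$ and $F_k=\Delta_kf$. By \eqref{eq:cov}, $E_\pi F_kF_k^T=U_k$ and $E_\pi F_kG_k^T=V_k$. By \eqref{eq:cov}, \eqref{eq:pois} and a cyclic shift of the index,
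\begin{align*}
\sum_{k=1}^KE_\pi G_kG_k^T&=\sum_{k=1}^K\pi\{\hat g_k\hat g_k^T-(\hat g_k-g)(\hat g_k-g)^T\}\\
&=\sum_{k=1}^K\pi(g\hat g_k^T+\hat g_kg^T-gg^T)=K\Sigma_0 ,
\end{align*}
where the last step inserts the $L^2$-convergent series for $\hat g_k$. Expanding $D_kD_k^T$ now shows that $\Gamma=\Sigma_C$.

\emph{The optimal weights.} If $U_kz=0$, then $E_\pi(z^TF_k)^2=0$, and so $z^TV_k=E_\pi(z^TF_kG_k^T)=0$. The columns of $V_k$ thus lie in $(\ker U_k)^\perp$, which is the range of the symmetric matrix $U_k$. Hence $U_k\tilde C_{k+1}=U_kU_k^\dagger V_k=V_k$. Substituting this for $V_k$ in \eqref{eq:Sigma} gives
\[
\Sigma_C-\Sigma_{\tilde C}=K^{-1}\sum_{k=1}^K(C_{k+1}-\tilde C_{k+1})^TU_k(C_{k+1}-\tilde C_{k+1})\ge0 .\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:P}]
Apply Theorem A to each $P_k^K$, choosing the same $R$ and $\rho$ for all $k$. Since $1\le W_1<\infty$, bounded convergence gives
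\[
\|\nu P^n-\pi\|_{\TV}\le\int\nu(dx)\min\{2,R\rho^nW_1(x)\}\to0,
\]
which is (i).

Taking $h=a^Tg$ for unit vectors $a$ gives $|P_k^{nK}g|\le R\rho^nW_k$, by (B.2) and (B.3). For $0\le r<K$, the kernel $P_k^r$ is a contraction on $L^2(\pi)$, so
\[
\|P_k^{r+nK}g\|_2=\|P_k^rP_{k+r}^{nK}g\|_2\le R\rho^n\|W_{k+r}\|_2 .
\]
This is summable over $n$ and $r$ by (B.1), so the series for $\hat g_k$ converges in $L^2(\pi)$ and absolutely almost everywhere. Finally, $\Pi_k$ is continuous on $L^2(\pi)$ and $\Pi_kP_{k+1}^t=P_k^{t+1}$. Hence $\Pi_k\hat g_{k+1}=\hat g_k-g$.
\end{proof}

\end{document}
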